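\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Background-independent scalar field models of interacting new agegraphic dark energy in non-flat universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a local covariant scalar field action that reproduces the interacting new agegraphic dark energy model, to any prescribed accuracy, on all expanding FRW backgrounds within prescribed bounds. The same action serves for every spatial curvature and every additional matter content, and the agegraphic parameter $n$ is an integration constant. A relative error $\epsilon$ in both dark densities is reached with $O(1/\epsilon)$ fields, and the error in the Hubble rate stays $O(\epsilon)$ for the whole future. There is no ghost or gradient instability, even in the phantom regime, where the earlier tachyon, K-essence and dilaton reconstructions fail. The construction needs a transient superluminal sound speed.
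\end{abstract}

\section{Introduction}

Supernova distances show that the cosmic expansion is accelerating \cite{SN}. In general relativity this calls for a dark energy (DE) with negative pressure, alongside the dark matter (DM) that forms structure. A cosmological constant would serve, but its size is not understood \cite{Weinberg}. The dynamical alternatives \cite{Copeland} include i) field theories, such as the tachyon, K-essence and the dilatonic ghost condensate, and ii) laws that prescribe the DE density in terms of a cosmic length or time.

Agegraphic DE \cite{Cai} is of the second kind. In the new agegraphic DE (NADE) of Wei and Cai \cite{WeiCai}, the density falls as the inverse square of the conformal time. This law comes with no action, so it has been matched to quintessence \cite{Wu} and to the tachyon \cite{Sheykhi}. Karami, Khaledian, Felegary and Azarmi \cite{Karami} matched the interacting NADE in a non-flat universe to the tachyon, K-essence and dilaton. Their method has been applied to many variants; see \cite{Farooq} and the review \cite{Review}.

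These correspondences have two limitations. First, the Lagrangian is built from one expansion history, so it must be rebuilt whenever the curvature, the matter content or $n$ is changed. A recent Lagrangian realization of a holographically motivated model also needs a new potential at each point of parameter space \cite{DeFelice}. Second, the interacting NADE becomes phantom, and a single field of the above types cannot follow it there stably \cite{Vikman}. A different approach, taken for holographic DE, imposes the evolution of the conformal time with a Lagrange multiplier \cite{LiMiao,Lin}. It does not refer to a history, but the multiplier adds a new term to the Friedmann equation and changes the model.

Here we establish a correspondence between the models themselves. For each $\epsilon>0$ we give one action with the following properties.
\begin{itemize}
\item[i)] On every expanding Friedmann--Robertson--Walker (FRW) background within prescribed bounds, its two components have the densities of the interacting NADE and DM up to a relative error $\epsilon$.
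\item[ii)] It has no ghost or gradient instability.
\item[iii)] Its Hubble rate agrees with that of the NADE up to $O(\epsilon)$ for all future times.
\item[iv)] With one more field, it is exact on any one chosen history of finite duration.
\end{itemize}
We know of no earlier action with property i), even without interaction.

Several ingredients are borrowed. Fields that release their potential energy one after another appear in staggered inflation \cite{Battefeld}, where the decay rate and the fluid receiving the energy are supplied by hand, and in cascading DE \cite{Cascade}. Staircase potentials for a non-canonical scalar appear in \cite{Mishra}. Our kinetic term is close to that of the cuscuton \cite{Cuscuton} at high velocity. The use of shear rigidity to stabilize a medium of negative pressure is due to \cite{Bucher}; see also \cite{Endlich}. The new step is to make each field measure the conformal time and then dispose of its energy in a way that does not depend on the background.

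Section 2 recalls the interacting NADE and shows where the single-field correspondences fail. Section 3 constructs the action and proves i)--iv). Section 4 gives the conclusions and the limits of the result.

\section{Interacting NADE model in a non-flat universe}

For an FRW universe with curvature $k=0,\pm1$, the Friedmann equation is
\begin{equation}
3M_p^2\Big(H^2+\frac{k}{a^2}\Big)=\rho_\Lambda+\rho_{\rm m}+\rho_{\rm x},\label{fr}
\end{equation}
where $\rho_{\rm x}\ge0$ stands for baryons, radiation and any other minimally coupled matter. We write $\Omega_\Lambda=\rho_\Lambda/3M_p^2H^2$, $\Omega_{\rm m}=\rho_{\rm m}/3M_p^2H^2$ and $\Omega_k=k/a^2H^2$. We follow the expansion, with $H>0$, from an initial time $t_i$. A prime denotes ${\rm d}/{\rm d}x$, where $x=\ln(a/a_i)$.

The NADE density is
\begin{equation}
\rho_\Lambda=\frac{3n^2M_p^2}{\eta^2},\qquad \eta=\eta_i+\int_{t_i}^t\frac{{\rm d}t}{a},\qquad \eta_i>0 .\label{nade}
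\end{equation}
Energy passes to the DM at the rate $Q=3b^2H(\rho_\Lambda+\rho_{\rm m})$, which is the interaction of \cite{Karami} when $\rho_{\rm x}=0$. We take $0\le b^2\le1/3$. The two densities then obey
\begin{align}
\rho_\Lambda'&=-\gamma\rho_\Lambda,\qquad \gamma=\frac{2}{aH\eta}=\frac{2\sqrt{\Omega_\Lambda}}{na},\label{gamma}\\
\rho_{\rm m}'+3(1-b^2)\rho_{\rm m}&=3b^2\rho_\Lambda,\label{dm}
\end{align}
and the equation of state parameter of the NADE is
\begin{equation}
\omega_\Lambda=-1+\frac{\gamma}{3}-b^2\Big(1+\frac{\rho_{\rm m}}{\rho_\Lambda}\Big).\label{omega}
\end{equation}
Equations (\ref{nade}) and (\ref{dm}) define $\rho_\Lambda$ and $\rho_{\rm m}$ for any expanding $a(t)$. As in \cite{Kim}, they can be read as the equations of two separately conserved components with pressures
\begin{equation}
p_\Lambda^{\rm eff}=\Big(-1+\frac\gamma3\Big)\rho_\Lambda,\qquad p_{\rm m}^{\rm eff}=-b^2(\rho_\Lambda+\rho_{\rm m}).\label{peff}
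\end{equation}
The sum of these is $\omega_\Lambda\rho_\Lambda$, so gravity does not distinguish the two readings.

Suppose that the expansion continues forever with $\Omega_\Lambda+\Omega_{\rm m}\le A_0$. For $k\le0$ this holds with $A_0=1$, and for $k=1$ it holds whenever $\Omega_k$ is bounded. Then Eq.~(\ref{gamma}) gives
\begin{equation}
\gamma\le\frac{2\sqrt{A_0}}{na},\qquad \rho_\Lambda\ge\rho_\Lambda(t_i)\exp\Big(-\frac{2\sqrt{A_0}}{na_i}\Big).\label{range}
\end{equation}
Thus $\rho_\Lambda$ covers only a finite range during the entire future.

Equations (\ref{omega}) and (\ref{range}) also show that, for any $b\ne0$, we have $\omega_\Lambda<-1$ once $a>2\sqrt{A_0}/(3nb^2)$. The tachyon of \cite{Karami} has $\dot\phi^2=1+\omega_\Lambda$, so it ceases to be real. The K-essence and dilaton of \cite{Karami} both have $\omega=(\chi-1)/(3\chi-1)$ for a suitable kinetic variable $\chi$. Their squared sound speed \cite{Garriga} is
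\begin{equation}
c_s^2=\frac{2\chi-1}{6\chi-1}=\frac{1+\omega_\Lambda}{5-3\omega_\Lambda},
\end{equation}
which becomes negative. All three correspondences therefore fail at a finite scale factor when $b\neq0$.

\section{Correspondence between the interacting NADE and scalar field models of DE}

We consider the action
\begin{equation}
S=\int{\rm d}^4x\sqrt{-g}\,\Big(\frac{M_p^2}{2}{\cal R}+{\cal L}_K+{\cal L}_M\Big)+S_{\rm x},\label{action}
\end{equation}
where ${\cal L}_K$ will represent the DE and ${\cal L}_M$ the DM. Besides $b$, it depends on constants $\rho_{\max}>\rho_{\min}>0$ and $\nu>0$, which set its range of validity, and on two accuracy parameters,
\begin{equation}
0<\theta\le\tfrac14,\qquad \lambda=3(1+c_*^2),\quad c_*\ge1 .
\end{equation}
Fix $\gamma_0\le\lambda/2$. We call an expanding background \emph{admissible} for as long as
\begin{equation}
na_i\ge\nu,\qquad \rho_\Lambda(t_i)\le\rho_{\rm m}(t_i)\le\rho_{\max},\qquad \rho_\Lambda\ge\rho_{\min},\qquad \gamma\le\gamma_0 .\label{adm}
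\end{equation}
The second condition says that the DM exceeds the DE initially. By Eq.~(\ref{range}), the constants can be chosen so that the other conditions hold for all future times. For orientation, $\gamma=2$ in the radiation era, and $\gamma=1$ in the matter era when $b=0$. Nothing else is assumed about $a(t)$, $k$ or $\rho_{\rm x}$ in Sections 3.1--3.3, apart from one stated condition in the pressure estimate.

Both Lagrangians use the same step potentials. Define the rescaled conformal time
\begin{equation}
\tau=\frac{\nu}{n}\,\eta,\qquad\text{so that}\qquad \rho_\Lambda=\frac{3\nu^2M_p^2}{\tau^2},\qquad \dot\tau=\frac{\nu}{na}\le1,
\end{equation}
and the constants
\begin{equation}
N=1+\Big\lceil\frac1\theta\ln\frac{\rho_{\max}}{\rho_{\min}}\Big\rceil,\quad
U_j=\rho_{\max}e^{-j\theta},\quad \tau_j=\nu M_p\sqrt{\frac{3}{U_j}},\quad \delta=\frac{\theta\rho_{\min}}{12N}.\label{const}
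\end{equation}
Let $\hat\tau_j$ be the midpoint of $[\tau_{j-1},\tau_j]$. For $j=1,\dots,N$, let $V_j(\phi)$ be a smooth non-increasing function that vanishes for $\phi\ge\tau_j$ and is constant for $\phi\le\hat\tau_j$. The constant is $U_{j-1}-U_j$ for $j<N$, and $U_{N-1}$ for $j=N$.

We say that fields $\phi_1(t),\dots,\phi_N(t)$ are \emph{clocks} if
\begin{equation}
\phi_j\ge\tau\ \text{ always},\qquad \phi_j=\tau\ \text{ while }\ \tau\le\tau_{j-1}.\label{clock}
\end{equation}
On an admissible background, $\tau\in[\tau_{l-1},\tau_l]$ for some $1\le l\le N-1$. The clocks with $j<l$ have then passed their steps, and those with $j>l$ have not reached theirs. Hence both $\sum_jV_j(\phi_j)$ and $\rho_\Lambda$ lie in $[U_l,U_{l-1}]$, and
\begin{equation}
e^{-\theta}\rho_\Lambda\le\sum_{j=1}^NV_j(\phi_j)\le e^{\theta}\rho_\Lambda .\label{stair}
\end{equation}
It remains to build clocks, and to control the kinetic energy they gain at the steps.

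\subsection{New agegraphic K-essence model}

We take $N$ decoupled K-essence fields with a common kinetic function,
\begin{equation}
{\cal L}_K=\sum_{j=1}^N\big[F(X_j)-V_j(\phi_j)\big],\qquad X_j=-\tfrac12(\nabla\phi_j)^2 .
\end{equation}
Write $X=s^2/2$, so that $s=\dot\phi$ on the background. Choose a smooth function $c^2(s)$ with values in $[1/3,c_*^2]$, equal to $1/3$ for $s\le1$ and to $c_*^2$ for $s\ge2$. Define
\begin{equation}
J(s)=\delta\exp\int_1^s\frac{{\rm d}s}{s\,c^2(s)},\qquad F=\int_0^sJ\,{\rm d}s,\qquad K=sJ-F .\label{F}
\end{equation}
The function $J$ increases from $0$ to $\infty$. For $s\le1$ we have $J=\delta s^3$ and $F=\delta X^2$. For $s\ge2$, $F$ is proportional to $X^{(1+c_*^{-2})/2}$ up to an additive constant. Each field has energy density $K+V_j$ and pressure $F-V_j$.

From Eq.~(\ref{F}), ${\rm d}F=J\,{\rm d}s=c^2{\rm d}K$. Since $J\le\delta s^3$ and $c^2\ge1/3$, we have $K(2)\le\int_0^23\delta s^3{\rm d}s=12\delta$. Therefore, for all $s$,
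\begin{equation}
c_*^2(K-12\delta)\le F\le c_*^2K .\label{stiff}
\end{equation}
Any kinetic energy above $12\delta$ thus behaves as a stiff fluid.

The field equations are
\begin{equation}
\frac{{\rm d}}{{\rm d}t}\big[a^3J(\dot\phi_j)\big]=-a^3\frac{{\rm d}V_j}{{\rm d}\phi_j}\ge0,\label{eom}
\end{equation}
and we give all the fields the same initial data,
\begin{equation}
\phi_j(t_i)=\frac{\nu\eta_i}{n},\qquad \dot\phi_j(t_i)=\frac{\nu}{na_i}.\label{data}
\end{equation}
This is the only place where $n$ enters ${\cal L}_K$ or its solution. Because $a^3J(\dot\tau)=\delta\nu^3/n^3$ is constant, $\phi_j=\tau$ solves Eq.~(\ref{eom}) until the step is reached. At all times Eq.~(\ref{eom}) gives $J(\dot\phi_j)\ge J(\dot\tau)$, and so $\dot\phi_j\ge\dot\tau$. The fields are therefore clocks, and $W=\sum_jV_j(\phi_j)$ satisfies Eq.~(\ref{stair}).

Let $\rho_K=W+\sum_jK_j$ be the total density. Its continuity equation, $\rho_K'=-3\sum_j(K_j+F_j)$, can be written as
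\begin{equation}
\rho_K'=-\lambda(\rho_K-W-R_K),\qquad R_K=\sum_j\frac{c_*^2K_j-F_j}{1+c_*^2}.
\end{equation}
By Eqs.~(\ref{const}) and (\ref{stiff}), $0\le R_K\le12N\delta\le\theta\rho_\Lambda$. In terms of $y=\rho_K/\rho_\Lambda$ and $Y=(W+R_K)/\rho_\Lambda$, we get
\begin{equation}
y'=-(\lambda-\gamma)y+\lambda Y,\qquad |Y-1|\le3\theta .\label{y}
\end{equation}
Initially $K_j\le3\delta/4$, so $y\le e^\theta+\theta/16\le1+3\theta$. Equation (\ref{y}) gives $y'<0$ whenever $y>(1+3\theta)/(1-\gamma_0/\lambda)$. Also $\rho_K\ge W$. We conclude that, on every admissible background,
\begin{equation}
\boxed{\;e^{-\theta}\le\frac{\rho_K}{\rho_\Lambda}\le\frac{1+3\theta}{1-\gamma_0/\lambda}\;}\label{resK}
\end{equation}
In particular,
\begin{equation}
\Big|\ln\frac{\rho_K}{\rho_\Lambda}\Big|\le\epsilon,\qquad \epsilon=6\theta+\frac{2\gamma_0}{\lambda}.\label{eps}
\end{equation}
A given small $\epsilon$ is reached with $\theta=\epsilon/12$ and $\lambda=4\gamma_0/\epsilon$. This takes $N=O\big(\epsilon^{-1}\ln(\rho_{\max}/\rho_{\min})\big)$ fields.

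The data (\ref{data}) need not be exact. Suppose that each $\phi_j(t_i)$ and each $\dot\phi_j(t_i)\le1$ is off by a factor between $e^{-\theta}$ and $e^{\theta}$. Then each field is a clock for its own free solution, which lies within the same factors of $\tau$. Equation (\ref{stair}) then holds with $3\theta$ in place of $\theta$, provided that $e^{2\theta}\rho_{\min}\le\rho_\Lambda\le e^{-2\theta}\rho_{\max}$.

We next compare the pressures, assuming that the deceleration parameter $q=-1-\dot H/H^2$ satisfies $|q|\le q_0$. Equation (\ref{gamma}) gives $\gamma'=\gamma(q-\gamma/2)$, so that
\[
|\gamma^2-\gamma'|\le L=\gamma_0\big(\tfrac32\gamma_0+q_0\big).
\]
For $z=y-1-\gamma/\lambda$, Eq.~(\ref{y}) gives
\begin{equation}
z'=-(\lambda-\gamma)z+\lambda(Y-1)+\frac{\gamma^2-\gamma'}{\lambda},\qquad
\frac{\rho_\Lambda'-\rho_K'}{\rho_\Lambda}=\lambda(z-Y+1).
\end{equation}
Initially $-3\theta-\gamma_0/\lambda\le z\le3\theta$. Since $\lambda-\gamma\ge\lambda/2$, the source terms contribute at most $6\theta+2L/\lambda^2$ to $|z|$. Hence
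\begin{equation}
-E-\gamma_0e^{-\lambda x/2}\le\frac{\rho_\Lambda'-\rho_K'}{\rho_\Lambda}\le E,\qquad E=12\lambda\theta+\frac{2L}{\lambda}.\label{press}
\end{equation}
Both $p_K$ and $p_\Lambda^{\rm eff}$ are of the form $-\rho-\rho'/3$. With the finer choice $\theta=\lambda^{-2}$, Eqs.~(\ref{resK}) and (\ref{press}) therefore give
\begin{equation}
\frac{p_K}{\rho_K}=-1+\frac{2\sqrt{\Omega_\Lambda}}{3na}+O\big(\lambda^{-1}+e^{-\lambda x/2}\big).\label{eos}
\end{equation}
The fields themselves do not spoil the assumption on $q$, because Eqs.~(\ref{y}) and (\ref{resK}) give $|\rho_K'|/\rho_\Lambda\le7\lambda\theta+2\gamma_0$ without it.

\subsection{New agegraphic elastic dark matter model}

We must now produce Eq.~(\ref{dm}). A perfect fluid with the pressure $p_{\rm m}^{\rm eff}$ would be unstable, so we use an elastic medium. It is described by three scalars $\sigma^I$, which map spacetime to a material three-manifold with metric $h_{IJ}$. Set
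\begin{equation}
B^I{}_J=h_{JK}\nabla\sigma^I\!\cdot\!\nabla\sigma^K,\qquad \mu=\sqrt{\det B},\qquad \Xi=\frac{{\rm tr}B}{3(\det B)^{1/3}} .
\end{equation}
Here $\mu$ is the dimensionless particle density. The shear invariant $\Xi$ takes its minimum value $1$ on isotropic states. The four-velocity $u$ is defined by $u\cdot\nabla\sigma^I=0$.

We add $N$ internal scalars $\psi_j$. They enter through $Z_j=u\cdot\nabla\psi_j$, a coupling of the type studied in \cite{Kase}. With $\beta=b^2/(1-b^2)$, the Lagrangian is
\begin{equation}
{\cal L}_M=-\rho_{\max}\,\mu^{1-b^2}\,\Xi^{9\kappa/8}
+\beta\sum_{j=1}^N\Big[\frac\delta2\,\mu^{1-r_j(\psi_j)}\,\Xi^{-9\kappa/8}Z_j^2-V_j(\psi_j)\Big].\label{LM}
\end{equation}
The function $r_j$ is smooth and non-increasing. It equals $1/3$ for $\psi_j\le\tau_{j-1}$ and $-b^2$ for $\psi_j\ge\hat\tau_j$. The rigidity $\kappa$ is any constant with
\begin{equation}
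b^2(1-b^2)<\kappa\le2b^2 .\label{kappa}
\end{equation}
For $b=0$ we put $\kappa=0$, and ${\cal L}_M$ is ordinary dust.

The medium is taken to be unsheared initially. That is, the $\sigma^I$ are the comoving coordinates, and $h_{IJ}$ is $\mu_i^{2/3}$ times the spatial metric at $t_i$, with $0<\mu_i\le1$. Then $\Xi=1$ and $\mu=\mu_i(a_i/a)^3$ for every $k$. Since $\Xi$ is stationary there, $\kappa$ drops out of the background equations. Define
\[
T_0=\rho_{\max}\mu^{1-b^2},\qquad I_j=\delta\mu^{1-r_j},\qquad T_j=\tfrac12I_jZ_j^2,\qquad W_M=\sum_jV_j(\psi_j).
\]
The density and pressure of the medium, and the energy balance that follows from the equation for $\psi_j$, are
\begin{gather}
\rho_M=T_0+\beta\Big(\sum_jT_j+W_M\Big),\qquad p_M=-b^2T_0+\beta\Big(\sum_jr_jT_j-W_M\Big),\\
(T_j+V_j)'=-3(1+r_j)T_j .\label{Tj}
\end{gather}

We give the $\psi_j$ the initial data (\ref{data}). The density $\rho_M(t_i)$ tends to $\beta W_M\le\frac12e^\theta\rho_\Lambda<\rho_{\rm m}(t_i)$ as $\mu_i\to0$, and it is at least $\rho_{\max}$ at $\mu_i=1$. So $\mu_i$ can be chosen to make $\rho_M(t_i)=\rho_{\rm m}(t_i)$.

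The $\psi_j$ are also clocks. While $\psi_j\le\tau_{j-1}$, we have $T_j\propto a^{-4}$ and $I_j\propto a^{-2}$, so $Z_j=\dot\tau$. In general, as long as $Z_j>0$, Eq.~(\ref{Tj}) gives $T_j\ge T_j(t_i)(a_i/a)^4$. Moreover $I_j\le I_j(t_i)(a_i/a)^2$, because $\mu\le1$ and $r_j\le r_j(t_i)\le1/3$. It follows that $Z_j\ge\dot\tau>0$ at all times. Thus $W_M$ satisfies Eq.~(\ref{stair}).

The continuity equation $\rho_M'=-3(\rho_M+p_M)$ now reads
\begin{equation}
\rho_M'+3(1-b^2)\rho_M=3b^2(W_M-R_M),\qquad R_M=\sum_j\frac{r_j+b^2}{1-b^2}\,T_j .\label{rhoM}
\end{equation}
A term of $R_M$ is non-zero only before $\psi_j$ reaches $\hat\tau_j$. Until then $V_j$ is constant, so $T_j\le T_j(t_i)\le\delta/2$. As $b^2\le1/3$, this gives $0\le R_M\le N\delta/2$, and hence
\begin{equation}
|W_M-R_M-\rho_\Lambda|\le2\theta\rho_\Lambda .\label{source}
\end{equation}
Equations (\ref{dm}) and (\ref{rhoM}) have the same positive integrating factor and the same positive initial value. Their sources agree to a relative error $2\theta$, and so do their solutions. Since $p_M=-b^2(\rho_M+W_M-R_M)$, we obtain, on every admissible background,
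\begin{equation}
\boxed{\;|\rho_M-\rho_{\rm m}|\le2\theta\rho_{\rm m},\qquad |p_M-p_{\rm m}^{\rm eff}|\le2\theta\,|p_{\rm m}^{\rm eff}|\;}\label{resM}
\end{equation}
In particular $|\ln(\rho_M/\rho_{\rm m})|\le4\theta\le\epsilon$. Together with Eq.~(\ref{eps}), this proves i).

By Eqs.~(\ref{eos}) and (\ref{resM}), the total pressure $p_K+p_M$ reproduces $\omega_\Lambda\rho_\Lambda$, including when $\omega_\Lambda<-1$. Yet both components satisfy the null energy condition.

\subsection{Stability of the scalar field models}

Ghosts and gradient instabilities are read from the terms of the quadratic action with the most derivatives. Neither ${\cal L}_K$ nor ${\cal L}_M$ contains derivatives of the metric. These terms can therefore be computed for each component separately, in a local inertial frame with the background coefficients frozen.

For a K-essence field, the conditions are $F_X+2XF_{XX}>0$ and $c_s^2=F_X/(F_X+2XF_{XX})>0$ \cite{Garriga}. Each of our fields has $s\ge\dot\tau>0$, and Eq.~(\ref{F}) gives
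\begin{equation}
F_X+2XF_{XX}=\frac{J}{s\,c^2}>0,\qquad c_s^2=c^2(s)\in\big[\tfrac13,c_*^2\big].
\end{equation}

For the medium with $b\ne0$, we use material coordinates. Let $\xi$ be the displacement, and let $\hat e$ be the traceless symmetric part of $\nabla\xi$. Put ${\cal V}=\det(1+\nabla\xi)$ and $\Gamma=(1-\dot\xi^2)^{-1/2}$. The Lagrangian per unit unperturbed volume is ${\cal V}{\cal L}_M$, with the replacements
\[
\mu\to\frac{\mu}{\Gamma{\cal V}},\qquad Z_j\to\Gamma(Z_j+\delta\dot\psi_j),\qquad \Xi\to1+\tfrac23{\rm tr}\,\hat e^2+\dots
\]
The term $p_M({\cal V}-1)$ is a total derivative. The remaining quadratic terms of highest order are
\begin{equation}
{\cal L}^{(2)}=\frac{{\cal H}}2\dot\xi^2-\frac{{\cal B}}2(\nabla\!\cdot\!\xi)^2-\frac{3\kappa{\cal T}}4{\rm tr}\,\hat e^2
+\beta\sum_jT_j\Big(\frac{\delta\dot\psi_j}{Z_j}+r_j\nabla\!\cdot\!\xi\Big)^2 ,\label{L2}
\end{equation}
where
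\begin{gather*}
{\cal T}=T_0+\beta\sum_jT_j,\qquad {\cal H}=(1-b^2)T_0+\beta\sum_j(1+r_j)T_j,\\
{\cal B}=-b^2(1-b^2)T_0+\beta\sum_jr_j(1+r_j)T_j .
\end{gather*}
All the kinetic coefficients in Eq.~(\ref{L2}) are positive, so there is no ghost. At this order the equation for $\delta\psi_j$ says that the last bracket is constant in time. These $N$ modes do not propagate, and the bracket vanishes for a mode of non-zero frequency. The transverse and longitudinal waves then have
\begin{equation}
c_T^2=\frac{3\kappa{\cal T}}{4{\cal H}},\qquad c_L^2=\frac{{\cal B}+\kappa{\cal T}}{{\cal H}} .
\end{equation}

Here $c_L^2$ is a weighted average, with positive weights, of $r+\kappa/(1+r)$ over values $r\in[-b^2,1/3]$. By Eq.~(\ref{kappa}), this convex function is positive on the interval and is at most $5/6$ at its end points. Also ${\cal H}\ge(1-b^2){\cal T}$. Hence
\begin{equation}
0<c_T^2\le\tfrac34,\qquad 0<c_L^2\le\tfrac56 .
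\end{equation}
This proves ii).

\subsection{Dynamics of the universe}

We now let the fields source the Friedmann equation, and compare the result with an exact NADE solution, denoted by bars. Both are regarded as functions of $a$. They share $k$, $n$, $\eta_i$, $\rho_{\rm m}(t_i)$ and a given function $\rho_{\rm x}(a)$.

We assume that the barred solution is admissible with some margin, namely $\bar\gamma\le\gamma_0/2$ and $\bar\rho_\Lambda\ge2\rho_{\min}$. We also assume that $\bar\Omega_\Lambda+\bar\Omega_{\rm m}\le A_0$, and we fix any $A>\max(A_0,1)$. Put
\[
\ell=\ln\frac{\bar\eta}{\eta_i}\le\frac12\ln\frac{\rho_{\max}}{\rho_{\min}},\qquad v=\ln\frac{\eta}{\bar\eta},\qquad v_*(\ell)=\max_{[0,\ell]}|v| .
\]

Equation (\ref{nade}) gives $|\ln(\rho_\Lambda/\bar\rho_\Lambda)|\le2v_*$. The same bound for $\rho_{\rm m}/\bar\rho_{\rm m}$ follows from Eq.~(\ref{dm}), by the comparison used for Eq.~(\ref{resM}). So, while the scalar field universe is admissible,
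\begin{equation}
D=\ln\frac{\rho_K+\rho_M}{\bar\rho_\Lambda+\bar\rho_{\rm m}}\qquad\text{obeys}\qquad |D|\le2v_*+\epsilon .
\end{equation}
Subtracting the two Friedmann equations gives
\[
\frac{H^2}{\bar H^2}=1+(\bar\Omega_\Lambda+\bar\Omega_{\rm m})(e^D-1).
\]
Hence there is a $D_0\in(0,1/A)$, depending only on $A_0$ and $A$, such that
\begin{equation}
\Big|\ln\frac H{\bar H}\Big|\le A\Big(v_*+\frac\epsilon2\Big)\qquad\text{as long as}\quad 2v_*+\epsilon\le D_0 .\label{Hb}
\end{equation}

Since ${\rm d}\eta/{\rm d}\bar\eta=\bar H/H$, we have
\begin{equation}
\frac{{\rm d}v}{{\rm d}\ell}=\exp\Big(-v-\ln\frac H{\bar H}\Big)-1 .
\end{equation}
The maximum $v_*$ can grow only where $v=\pm v_*$. At $v=v_*$ we use $e^w-1\le2w$ for $0\le w\le1$, and at $v=-v_*$ we use $1-e^{-w}\le w$. In both cases Eq.~(\ref{Hb}) gives
\[
\frac{{\rm d}v_*}{{\rm d}\ell}\le2(A-1)v_*+A\epsilon
\]
almost everywhere. Thus $v_*\le A\epsilon\ell\,e^{2(A-1)\ell}$, and
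\begin{equation}
\boxed{\;\Big|\ln\frac{H}{\bar H}\Big|\le A\epsilon\Big(\frac12+A\ell\,e^{2(A-1)\ell}\Big)\;}\label{resH}
\end{equation}

Because $\ell$ is bounded, for small enough $\epsilon$ these estimates imply
\[
2v_*+\epsilon<D_0,\qquad \gamma=\bar\gamma\,\frac{\bar H\bar\eta}{H\eta}<\gamma_0,\qquad \rho_\Lambda>\rho_{\min}.
\]
So none of the assumptions used above can be the first to fail. The bounds on the densities also keep the field velocities finite at finite $a$. The solution therefore exists and obeys Eq.~(\ref{resH}) over the whole range of the barred solution, including $a\to\infty$. This proves iii).

For an open, flat or nearly flat closed universe, $A$ can be taken close to $1$. The error in $H$ is then of order $\epsilon\,[1+\ln(\bar\eta/\eta_i)]$.

\subsection{Exact correspondence on a chosen history}

The earlier reconstructions are exact on one history, and this feature can be kept. Take a smooth admissible NADE solution on a finite interval $[a_i,a_f]$. Let $\alpha$ be small, and set $\lambda=\alpha^{-2}$ and $\theta=\alpha^4$. Multiply ${\cal L}_K+{\cal L}_M$ by $1-\alpha$, which does not change the field equations on a given metric. On the chosen metric, define the missing density
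\begin{equation}
\rho_0=\bar\rho_\Lambda+\bar\rho_{\rm m}-(1-\alpha)(\rho_K+\rho_M)=O(\alpha).
\end{equation}

By Eq.~(\ref{dm}), the combination $\Theta=\bar\rho_{\rm m}-\beta\bar\rho_\Lambda$ obeys $\Theta'+3(1-b^2)\Theta=\beta\bar\gamma\bar\rho_\Lambda\ge0$. It is initially positive, so it stays positive, and $\bar\rho_{\rm m}'=-3(1-b^2)\Theta<0$. Hence $(\bar\rho_\Lambda+\bar\rho_{\rm m})'$ is negative and bounded away from zero on the interval. Equations (\ref{press}) and (\ref{resM}) then give
\begin{equation}
-O(1)\le\rho_0'\le\alpha(\bar\rho_\Lambda+\bar\rho_{\rm m})'+O(\alpha^2)<0 .
\end{equation}

Add one more field, with Lagrangian $F_0(X_0)-V_0(\phi_0)$. The functions $J_0$, $F_0$ and $K_0$ are defined by Eq.~(\ref{F}), except that now $c^2=1$ for $s\le1$ and $1\le c^2\le c_*^2$ throughout. Then $F_0=\delta X_0$ near $X_0=0$, so this field is free of ghosts and gradient instabilities at every velocity. Equation (\ref{stiff}) still holds for it. Determine $s>0$, the field and its potential from
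\begin{equation}
sJ_0(s)=-\frac{\rho_0'}{3},\qquad \phi_0=\int_{t_i}^ts\,{\rm d}t,\qquad V_0(\phi_0)=\rho_0-K_0(s).
\end{equation}
This field has density $\rho_0$ and obeys the continuity equation, which is equivalent to its field equation because $s>0$. The chosen $a(t)$ is therefore an exact solution of the enlarged theory.

Equation (\ref{stiff}) gives $K_0\le-\rho_0'/\lambda+12\delta=O(\alpha^2)$, so $|V_0|=O(\alpha)$. Extend $V_0$ smoothly to all $\phi_0$ with a bound of the same order. On any other expanding background, with the same initial data for $\phi_0$, its density cannot increase and cannot fall below $\inf V_0$. It therefore stays $O(\alpha)$. Counting it as part of the DE, the density and Hubble rate estimates hold with $\epsilon=O(\alpha)$. This proves iv).

\section{Conclusions}

We have replaced the correspondence between one NADE solution and one reconstructed Lagrangian by a correspondence between the two models. The action (\ref{action}) reproduces the densities of the interacting NADE and DM, Eqs.~(\ref{resK}) and (\ref{resM}), and the Hubble rate, Eq.~(\ref{resH}), to any prescribed accuracy. It does so for open, flat and closed universes, for any other matter, and for every $n\ge\nu/a_i$. It stays free of ghosts and gradient instabilities where the tachyon, K-essence and dilaton reconstructions break down. In the density bounds, the law $\rho_\Lambda\propto\eta^{-2}$ entered only through the positions of the steps. Those bounds therefore extend to any positive decreasing function of conformal time with bounded $\gamma$.

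The result has the following limits.
\begin{itemize}
\item[i)] At finite $N$ the correspondence is approximate, except on the chosen history. It starts at a finite time $t_i$, which may be arbitrarily early, and the clocks must then be synchronized to a relative accuracy $\theta$.
\item[ii)] The interaction is represented by the effective pressures (\ref{peff}). The two components are coupled only through gravity.
\item[iii)] While a K-essence field sheds its energy, its squared sound speed can reach $c_*^2=O(1/\epsilon)$. Cosmic time increases along every sound cone, so there are no closed signal curves on these backgrounds \cite{Babichev}. With $c_*=1$ all signals are at most luminal, but Eq.~(\ref{resK}) then allows an excess of about $20\%$ in the DE density for $\gamma_0=1$ and small $\theta$. We do not know whether arbitrary accuracy is possible without superluminal signals.
\item[iv)] Stability has been shown in the sense of Section 3.3 and at the classical level. We have not bounded the inhomogeneities produced at the steps, or compared the growth of structure with observations.
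\end{itemize}

\end{document}
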